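\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ren}{{\mathrm{ren}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The modular branching rule for calibrated modules]
{The modular branching rule for calibrated modules of affine Hecke algebras of type $A$}
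\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n$ be the affine Hecke algebra of type $A$ at a complex root of unity.
For any simple $H_n$-module $L$ and any calibrated simple $H_k$-module $N$,
for instance any one dimensional module, we determine the socle of
$\Hom_{H_k}(N,L)$ and the top of the module induced from $L\boxtimes N$.
Both are multiplicity free, and their summands are given by an explicit rule
in the crystal $B(\infty)$. There is no restriction on $k$. The case $k=1$ is
the modular branching rule of Ariki, Jacon and Lecouvey.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_n$ be the extended affine Hecke algebra of type $A$ over $\C$ whose
parameter $\zeta$ is a root of unity of order $e\ge2$. Ariki, Jacon and Lecouvey
\cite{AJL} proved that the simple modules $D_\psi$, indexed by aperiodic
multisegments, satisfy
$$
\Soc(i\text{-}\Res(D_\psi))\simeq D_{\tilde e_i\psi}.
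$$
Their theorem followed work of Kleshchev \cite{K}, Grojnowski and Vazirani
\cite{GV}, Vazirani \cite{V} and Ariki \cite{A}. It concerns the subalgebra
$H_{n-1}\otimes H_1$, and the residue $i$ stands for a character of $H_1$.

In this paper we replace $H_{n-1}\otimes H_1$ by $H_{n-k}\otimes H_k$, for any $k$,
and we replace $i$ by any character of $H_k$. More generally, we allow any simple
$H_k$-module $N$ which is \emph{calibrated}, that is, on which $X_1,\dots,X_k$
act semisimply.

To state the rule, fix a sequence $(i_1,i_2,\dots)$ of residues in which every residue
occurs infinitely often. It gives Kashiwara's embedding of $B(\infty)$ into the set of
integer sequences, and we write $D(a)$ for the simple module that corresponds to
$a=(a_1,a_2,\dots)$. An \emph{$N$-path} is a set $P=\{p_1<\dots<p_k\}$ such that
$(i_{p_1},\dots,i_{p_k})$ is a residue sequence of $N$. Let $\chi_P$ be its
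characteristic function. We say that $P$ is \emph{maximal for $a$} if it maximizes
$$
\sum_{p\in P}\Bigl(a_p+\sum_{q>p}(\alpha_{i_p},\alpha_{i_q})a_q\Bigr)
$$
among all $N$-paths. Our main result, Theorem \ref{main}, is that
$$
\Soc\Hom_{H_k}(N,D(a))\simeq\bigoplus_P D(a-\chi_P),
$$
where $P$ runs through the $N$-paths which are maximal both for $a$ and for
$a-\chi_P$. The top of $\Ind(D(a)\boxtimes N)$ is given by the same rule with
$a+\chi_P$ in place of $a-\chi_P$. For $k=1$ we get the formulas of Nakashima and
Zelevinsky \cite{NZ} for $\tilde e_i$ and $\tilde f_i$. We rely on \cite{AJL} for the
translation into multisegments and into the labellings of cyclotomic Hecke algebras.

Let us compare this with earlier work. A simple module $N$ is called \emph{real} if
$\Ind(N\boxtimes N)$ is simple. Kang, Kashiwara, Kim and Oh \cite{KKKO1} showed that
$\Ind(L\boxtimes N)$ then has a simple top for every simple $L$. If the parameter is not a
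root of unity, the calibrated modules correspond to products of ladder representations,
which are real, and Lapid and M\'{\i}nguez \cite{LM1} computed this top. See \cite{CP}
for further algorithms and \cite{LM2} for a larger class of real modules. For $e=2$,
branching rules along real root modules were recently obtained in \cite{AIM}.

At a root of unity, a one dimensional module need not be real, and the top may have
arbitrarily many summands already for $k=e$. Kleshchev and Muth \cite{KM} described
the products of imaginary semicuspidal modules by means of Schur algebras, and
our rule contains the classical Pieri rule in this way. We know of no earlier explicit
rule for an arbitrary $L$ and a module $N$ which is not real.

The proof uses the grading of the quiver Hecke algebra. We remove equal residues from
the left of $L$, a method which is used in \cite{GV} and \cite[\S4]{LM1}. This shows
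quickly that every summand comes from a path. The difficulty is to decide which paths
occur. We settle this by combining the positivity theorem of Varagnolo and Vasserot
\cite{VV} and Rouquier \cite{R2}, the $R$-matrices of \cite{KKK}, and a Lefschetz
property of divided power functors.

We do not determine the whole socle of the restriction to $H_{n-k}\otimes H_k$.
We show that the degree property on which the rule rests fails for a two dimensional
module which is not calibrated, and that the rule fails in characteristic $2$.

Section 2 collects the facts on quiver Hecke algebras that we need. Section 3 contains
the statement and the proof of the rule. Section 4 gives examples and the two
counterexamples.

\section{Preliminaries}

Let $\alpha_i$, for $i\in\Z/e\Z$, be the simple roots of type $A^{(1)}_{e-1}$, so that
$$
(\alpha_i,\alpha_j)=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1}.
$$
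We write $\langle\beta\rangle=\frac12(\beta,\beta)$. This is nonnegative for every $\beta$.

\subsection{Quiver Hecke algebras}
We consider finite dimensional $H_n$-modules on which the eigenvalues of
$X_1,\dots,X_n$ are powers of $\zeta$. Let $R(\alpha)$ be the quiver Hecke algebra of the
cyclic quiver over $\C$ \cite{KL,R1}. Its generators $e(\nu)$, $x_s$ and $\tau_se(\nu)$
have degrees $0$, $2$ and $-(\alpha_{\nu_s},\alpha_{\nu_{s+1}})$, and
$$
\tau_s^2e(\nu)=\pm(x_s-x_{s+1})^{-(\alpha_{\nu_s},\alpha_{\nu_{s+1}})}e(\nu)
\quad\text{if }\nu_s\ne\nu_{s+1}.
$$
By \cite{BK,R1}, our category is equivalent to that of finite dimensional modules over
the $R(\alpha)$, for $\alpha$ of height $n$, on which the $x_s$ are nilpotent. The equivalence
respects parabolic induction and restriction. It identifies $e(\nu)M$ with the generalized
eigenspace for $(\zeta^{\nu_1},\dots,\zeta^{\nu_n})$, and the $X_s$ act semisimply if and
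only if the $x_s$ act as zero. We call $n$ the \emph{rank} and $\alpha$ the \emph{content}
of $M$. If $e(\nu)M\ne0$, we call $\nu$ a \emph{word} of $M$.

From now on modules are graded, and homomorphisms have degree $0$ unless we say otherwise.
We denote the grading shift by $v$, the space of homomorphisms of all degrees by $\HOM$,
and the induction product by $M\circ M'$. Each simple module has a unique self-dual grading,
and we always use it. A composition factor $v^dL$ is said to have \emph{degree} $d$.
The simple module of rank $0$ is denoted by $\one$. If $M$ and $M'$ have contents $\alpha$
and $\alpha'$, then \cite[Theorem 2.2]{LV} gives
\begin{equation}\label{dual}
(M\circ M')^*\simeq v^{(\alpha,\alpha')}M'^*\circ M^*.
\end{equation}
Let $\D_N$ and $\D^*_N$ be the right adjoints of $-\circ N$ and $N\circ-$. They are given by
$\HOM(N,-)$ on the last and on the first strands, respectively. Thus $\D_N(L)$ is the
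graded version of $\Hom_{H_k}(N,L)$.

\subsection{Restriction on the left}\label{left}
The facts in this subsection are standard; see \cite{KL,LV}.
Let $L(i^m)$ be the simple $R(m\alpha_i)$-module and $P(i^m)$ its projective cover.
The functor $E_i^{(m)}=\D^*_{P(i^m)}$ is exact, $E_i=E_i^{(1)}$ is the $i$-restriction at the
first strand, and $E_i^m\simeq[m]!\,E_i^{(m)}$.

Let $K$ be a simple module of content $\gamma$ with $E_iK=0$. The top of $L(i^m)\circ K$ is
simple of degree $0$, and we denote it by $K_m$. The residue $i$ will be clear from the
context. The other composition factors are killed by $E_i^m$. We have $E_i^{m+1}K_m=0$, and the
restriction of $K_m$ to $R(m\alpha_i)\otimes R(\gamma)$ is $L(i^m)\boxtimes K$, so that
$E_i^{(m)}K_m=K$. For a fixed $i$, every simple module is $K_m$ for a unique pair $(K,m)$.
Moreover $v^{-m}K_m$ is a quotient of $E_iK_{m+1}$, and
$\Top(L(i)\circ K_m)=v^{-m}K_{m+1}$. By \eqref{dual},
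\begin{equation}\label{socle}
\Soc(K_m\circ L(i))=v^{-m-(\alpha_i,\gamma)}K_{m+1}.
\end{equation}

Let $M$ have content $\alpha$. The Mackey filtration of $E_i^{(m)}(M\circ M')$ begins with the
submodule $E_i^{(m)}M\circ M'$ and ends with the quotient
$v^{-m(\alpha_i,\alpha)}M\circ E_i^{(m)}M'$. If $E_i^{m+1}M=0$ and $E_i^{m'+1}M'=0$, then
\begin{equation}\label{shuffle}
E_i^{(m+m')}(M\circ M')\simeq
v^{-mm'-m'(\alpha_i,\,\alpha-m\alpha_i)}E_i^{(m)}M\circ E_i^{(m')}M'.
\end{equation}

\begin{defn}
Let $\bi=(i_1,i_2,\dots)$ contain every residue infinitely often. The \emph{string datum}
$a=(a_1,a_2,\dots)$ of a simple module $L$ is defined recursively. Write $L=K_m$ with respect
to $i_1$. Then $a_1=m$, and $(a_2,a_3,\dots)$ is the string datum of $K$ for $(i_2,i_3,\dots)$.
\end{defn}

The sequence $a$ has finite support and determines $L$. We write $L=D(a)$.

\subsection{Positivity}
By \cite{VV,R2}, the projective covers of the simple modules correspond to simple perverse
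sheaves, and the homomorphisms between them are equivariant extension groups. Hence the
radical of the projective cover of a simple module has composition factors only in positive
degrees. Applying this to a projective cover of $M$, we obtain the following.

\begin{lem}\label{pos}
Let $M\ne0$ be finite dimensional, and let $d$ be the least degree of its composition factors.
Then all composition factors of $\Rad M$ have degree $>d$. In particular, the composition
factors of degree $d$ are quotients of $M$. Dually, if $\Soc M$ is simple, then its degree is
strictly greater than that of any other composition factor.
\end{lem}

\subsection{$R$-matrices}
Let $N_z=\C[z]\otimes N$, where $z$ has degree $2$ and $x_s$ acts as $x_s+z$. For nonzero
finite dimensional $M$ and $N$, Kang, Kashiwara and Kim \cite[\S1.3]{KKK} define a
homogeneous $\C[z]$-linear homomorphism
$$
R_{M,N}:M\circ N_z\longrightarrow N_z\circ M.
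$$
It is natural in $M$, and
$R_{M\circ M',N}=(R_{M,N}\circ M')(M\circ R_{M',N})$. It is injective, because its composite
with the intertwiner in the other direction is induced by an endomorphism of $M\boxtimes N_z$
which is, on each word space, a signed power of $z$ plus a nilpotent operator.

Let $R^{\ren}_{M,N}$ be the quotient of $R_{M,N}$ by the largest possible power of $z$. Its degree
is denoted by $\Lambda(M,N)$, and its specialization at $z=0$ is a nonzero map
$r_{M,N}:M\circ N\to N\circ M$ of that degree.

\begin{lem}\label{Rmat}
Let $L$ and $N$ be simple.
\begin{enumerate}
\item A nonzero homogeneous $\C[z]$-linear homomorphism $L\circ N_z\to N_z\circ L$ has degree
at least $\Lambda(L,N)$.
\item If $M$ is a nonzero submodule of $N\circ L$, then $N\circ r_{L,N}$ does not vanish on
$M\circ N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Such a map is determined by its degree and its specialization at $z=1$. The dots have
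eigenvalue $0$ on $L$ and $1$ on $N_{z=1}$, so $L\boxtimes N_{z=1}$ occurs only once in the
restriction of $N_{z=1}\circ L$. Hence the map is a scalar multiple of $z^sR^{\ren}_{L,N}$
for some $s\ge0$. (2) is a special case of \cite[Lemma 3.1.5]{KKKO2}.
\end{proof}

For simple modules $L$ and $N$ of contents $\alpha$ and $\beta$, we put
$$
\epsilon_N(L)=\tfrac12\bigl(\Lambda(L,N)+(\alpha,\beta)\bigr).
$$

\subsection{Calibrated modules}
The next lemma is a part of the classification of calibrated modules \cite{KR,Ru}.
We include a proof which covers all $e\ge2$.

\begin{lem}\label{calib}
Let $N$ be a calibrated simple module.
\begin{enumerate}
\item $E_i^2N=0$, and $E_iN$ is zero or a calibrated simple module.
\item There are integers $c_i$ such that
$1+\sum_{u>t}(\alpha_{\nu_t},\alpha_{\nu_u})=c_{\nu_t}$ for all words $\nu$ of $N$ and all $t$.
\end{enumerate}
\end{lem}
\begin{proof}
The dots act as zero, so the relation between $\tau_s$ and $x_s$ shows that no word has two
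equal neighbouring letters. This gives (1). It also shows that all generators act with
nonnegative degree, so $N$ is concentrated in degree $0$. Hence $\tau_s$ acts on $e(\nu)N$
invertibly if $(\alpha_{\nu_s},\alpha_{\nu_{s+1}})=0$, and as zero otherwise. Thus the words of
$N$ form a single class under exchanges of neighbouring orthogonal letters.

We claim that the letters between two consecutive occurrences of $i$ in a word pair with
$\alpha_i$ to give $-2$ in total. For $e=2$ this is clear, since the letters alternate.
Let $e\ge3$. The braid relation excludes three neighbouring letters $i,i\pm1,i$.
We show that both $i+1$ and $i-1$ occur between any two letters $i$. Take a counterexample
with the two letters as close as possible, and say that $i+1$ is missing. By minimality, $i$
does not occur in between, and $i-1$ occurs at most once. Exchanges then produce neighbouring
letters $i,i$ or $i,i-1,i$, which is impossible. It follows that each of $i\pm1$ occurs exactly
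once between consecutive letters $i$, which proves the claim.

By the claim, the sum in (2) depends only on $\nu$ and on the letter $\nu_t$. It is
unchanged by exchanges, so it does not depend on $\nu$.
\end{proof}

\section{Proof of the modular branching rule}

\subsection{The statement}\label{statement}
Fix $\bi$. For a finitely supported sequence of integers $a$, put
$$
\sigma_p(a)=a_p+\sum_{q>p}(\alpha_{i_p},\alpha_{i_q})a_q,\qquad
\sigma_P(a)=\sum_{p\in P}\sigma_p(a).
$$

\begin{defn}
Let $N$ be a calibrated simple module of rank $k$. An \emph{$N$-path} is a set
$P=\{p_1<\dots<p_k\}$ of positive integers such that $(i_{p_1},\dots,i_{p_k})$ is a word of $N$.
It is \emph{maximal for $a$} if $\sigma_P(a)\ge\sigma_Q(a)$ for every $N$-path $Q$.
\end{defn}

These paths are analogous to the $\bi$-trails of Berenstein and Zelevinsky \cite{BZ}.
If $N$ has content $\beta$, then
\begin{equation}\label{self}
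\sigma_P(a+\chi_P)=\sigma_P(a)+\langle\beta\rangle.
\end{equation}

\begin{thm}\label{main}
Let $D(a)$ be a simple module and $N$ a calibrated simple module of rank $k$. The following
hold for the underlying modules over the affine Hecke algebras.
\begin{enumerate}
\item $\Top(D(a)\circ N)\simeq\bigoplus_P D(a+\chi_P)$, where $P$ runs through the $N$-paths
which are maximal both for $a$ and for $a+\chi_P$.
\item $\Soc\Hom_{H_k}(N,D(a))\simeq\bigoplus_P D(a-\chi_P)$, where $P$ runs through the
$N$-paths which are maximal both for $a$ and for $a-\chi_P$.
\end{enumerate}
In particular, the sequences $a\pm\chi_P$ which appear here are string data.
\end{thm}

If $\bi$ has period $e$, a string datum of rank $n$ is supported in the first $en$ positions.
So only finitely many paths have to be tested.

Take $N=L(i)$. A path is a position $p$ with $i_p=i$. In (1) the only path is the first position
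at which $\sigma_p(a)$ is largest. In (2) it is the last such position, if there is one. These
are the operators $\tilde f_i$ and $\tilde e_i$ of \cite{NZ}. Together with \cite[\S4.1]{AJL},
this gives the dictionary with multisegments: if
$\psi=\tilde f_{j_1}\cdots\tilde f_{j_n}\emptyset$, then
$D_\psi=D(\tilde f_{j_1}\cdots\tilde f_{j_n}0)$.

\emph{In the rest of this section, $N$ has content $\beta$. When a residue $i$ has been chosen,
we write $E=E_i$, $N'=EN$ and $\beta'=\beta-\alpha_i$.} We will use the identity
\begin{equation}\label{norm}
\langle\beta'\rangle+(\alpha_i,\beta)=\langle\beta\rangle+1.
\end{equation}

\subsection{Reduction to paths}

\begin{lem}\label{step}
Let $K$ and $K'$ be simple modules killed by $E$, let $\gamma$ be the content of $K$, and let $N$
be any simple module with $E^2N=0$. If $\Hom(K_m\circ N,v^dK'_{m'})\ne0$, then one of the
following holds.
\begin{enumerate}
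\item[(a)] $m'=m$, and this space embeds in $\Hom(K\circ N,v^dK')$.
\item[(b)] $m'=m+1$, $N'\neq0$, and this space embeds in
$\Hom(K\circ N',v^{d+m+(\alpha_i,\gamma)}K')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f$ be a nonzero element. It is surjective, so $m'\le m+1$. It is injective on
$K_m\boxtimes N$, so $m'\ge m$. If $m'=m$, the injectivity shows that $E^{(m)}f$ is nonzero on the
submodule $K\circ N$. If $m'=m+1$, then $E^{(m+1)}f$ is surjective, and its source is
$v^{-m-(\alpha_i,\gamma)}K\circ N'$ by \eqref{shuffle}.
\end{proof}

\emph{From now on in this section, $N$ is calibrated and simple.} By Lemma \ref{calib}(1), we
may apply Lemma \ref{step} for $i_1,i_2,\dots$ in turn until all modules have rank $0$.
The positions at which case (b) occurs form an $N$-path. This proves the following.

\begin{cor}\label{paths}
We have $\dim\HOM(D(a)\circ N,D(b))\le1$. If $v^dD(b)$ is a quotient of $D(a)\circ N$, then
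$b=a+\chi_P$ and $d=-\sigma_P(a)$ for an $N$-path $P$.
\end{cor}

\subsection{The degree of the $R$-matrix}

\begin{prop}\label{degree}
Let $L=D(a)$. Then $\epsilon_N(L)$ is the maximum of $\sigma_P(a)$ over all $N$-paths, and
$-\epsilon_N(L)$ is the least degree of a composition factor of $L\circ N$.
\end{prop}
\begin{proof}
Let $\alpha$ be the content of $L$, and let $-h$ be the least degree in $L\circ N$.
By Lemma \ref{pos} and Corollary \ref{paths}, we have $h=\sigma_P(a)$ for some $P$.
By \eqref{dual}, the composition factors of $N\circ L$ have degree at most $h-(\alpha,\beta)$.
As $r_{L,N}\ne0$, we get $-h+\Lambda(L,N)\le h-(\alpha,\beta)$, that is, $\epsilon_N(L)\le h$.

It remains to show that $\epsilon_N(L)\ge\sigma_Q(a)$ for every $N$-path $Q$. Let $i=i_1$ and
$L=K_m$, where $K$ has content $\gamma$. By induction on the largest element of $Q$, it suffices
to prove
$$
\epsilon_N(L)\ge\epsilon_N(K),\qquad
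\epsilon_N(L)\ge\epsilon_{N'}(K)+m+(\alpha_i,\gamma)\quad\text{if }N'\ne0.
$$

Apply $E^{(m+1)}$ to the injective map $R^{\ren}_{L,N}$. By \eqref{shuffle} we obtain a nonzero
map of degree $\Lambda(L,N)$ from $v^{-m-(\alpha_i,\gamma)}K\circ N'_z$ to
$v^{-m-m(\alpha_i,\beta')}N'_z\circ K$. Lemma \ref{Rmat}(1) gives
$$
\Lambda(K,N')\le\Lambda(L,N)-(\alpha_i,\gamma)+m(\alpha_i,\beta'),
$$
which is the second inequality.

For the first, we may assume $m>0$. Apply $E^{(m)}$ to $R^{\ren}_{L,N}$ and form the composite
$$
K\circ N_z\hookrightarrow E^{(m)}(L\circ N_z)\hookrightarrow E^{(m)}(N_z\circ L)
\twoheadrightarrow v^{-m(\alpha_i,\beta)}N_z\circ K.
$$
The element $x_1+\dots+x_m$ kills $K\circ N_z$. The kernel of the last arrow is the Mackey piece
in which exactly one of the first $m$ strands comes from $N_z$. It is free over $\C[z]$, and
$x_1+\dots+x_m$ acts on it as $z$ plus a nilpotent operator, hence injectively. So the composite
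is nonzero, and $\Lambda(K,N)\le\Lambda(L,N)+m(\alpha_i,\beta)$. This is the first inequality.
\end{proof}

The proposition holds for every $\bi$. Let $i=i_1$, and let $c$ be a sequence of integers such
that $(c_2,c_3,\dots)$ is the string datum, for $(i_2,i_3,\dots)$, of a simple module $J$ of content
$\gamma$. Then
\begin{equation}\label{two}
\max_{1\notin Q}\sigma_Q(c)=\epsilon_N(J),\qquad
\max_{1\in Q}\sigma_Q(c)=\epsilon_{N'}(J)+c_1+(\alpha_i,\gamma).
\end{equation}
In particular, for any $i$ and any simple $K$ of content $\gamma$ with $EK=0$,
\begin{equation}\label{rec}
\epsilon_N(K_m)=\max\{\epsilon_N(K),\ \epsilon_{N'}(K)+m+(\alpha_i,\gamma)\}.
\end{equation}
The terms involving $N'$ are omitted when $N'=0$.

\begin{lem}\label{invert}
We have $\Lambda(N,N)=0$, and $r_{N,N}$ is bijective.
\end{lem}
\begin{proof}
Choose $\bi$ so that it begins with a word of $N$. By Lemma \ref{calib}, the string datum of $N$
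is $a=(1,\dots,1,0,\dots)$ with $k$ ones, and $\sigma_p(a)$ equals $c_{i_p}$ for $p\le k$ and $0$
for $p>k$. Let $P$ be an $N$-path with word $\mu$, and suppose that $j$ of its elements are at
most $k$. Lemma \ref{calib}(2), applied to $\mu$, gives
$$
\sigma_P(a)=\sum_{t\le j}c_{\mu_t}
=\langle\beta\rangle-\langle\alpha_{\mu_{j+1}}+\dots+\alpha_{\mu_k}\rangle\le\langle\beta\rangle,
$$
with equality for $P=\{1,\dots,k\}$. Thus $\epsilon_N(N)=\langle\beta\rangle$ and $\Lambda(N,N)=0$.
Now $R^{\ren}_{N,N}$ is an injective map of degree $0$ between spaces which have the same finite
dimension in each degree. So it is bijective, and so is $r_{N,N}$.
\end{proof}

The argument for the next lemma is adapted from the case of real modules \cite[\S3.2]{KKKO2}.

\begin{lem}\label{add}
If $L$ and $L'$ are simple and $v^dL'$ is a quotient of $L\circ N$, then
$\epsilon_N(L')=\epsilon_N(L)+\langle\beta\rangle$.
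\end{lem}
\begin{proof}
By \eqref{dual}, a shift $M$ of $L'$ is a submodule of $N\circ L$. The map
$(R^{\ren}_{N,N}\circ L)(N\circ R^{\ren}_{L,N})$ is $R_{N\circ L,N}$ divided by a power of $z$.
By naturality, it sends $M\circ N_z$ into $N_z\circ M$. Its specialization at $z=0$ does not vanish
on $M\circ N$, by Lemmas \ref{Rmat}(2) and \ref{invert}. So its restriction is $R^{\ren}_{M,N}$.
Comparing degrees, we get $\Lambda(L',N)=\Lambda(L,N)$, which is the assertion.
\end{proof}

\subsection{A Lefschetz property}
The following lemma is a form of the hard Lefschetz property for $x_1+\dots+x_{m-1}$. We deduce it
from Lemma \ref{pos}, by the methods of $\mathfrak{sl}_2$-categorification \cite{CR}.

\begin{lem}\label{lef}
Let $K$ be simple with $EK=0$, and let $m\ge2$. Then all composition factors of
$Y=\D^*_{L(i^{m-1})}(K_m)$ have nonnegative degree.
\end{lem}
\begin{proof}
For $l\ge1$ put $Z_l=E^{(l-1)}K_l$, so that $Y\subseteq Z_m$. The module $Z_l$ is self-dual,
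since $E^{l-1}K_l\simeq[l-1]!\,Z_l$ is. Up to a shift, $L(i^l)$ is the coinvariant algebra of
the symmetric group. Hence
\begin{equation}\label{EZ}
EZ_l\simeq v^{1-l}\,\C[x]/(x^l)\otimes K,
\end{equation}
where $x=x_l$ acts as $-(x_1+\dots+x_{l-1})$.

A nonzero submodule $J$ of $Z_l$ gives a surjection $P(i^{l-1})\circ J\to K_l$. As $E^lK_l\ne0$,
this forces $EJ\ne0$. By duality, $E$ kills no nonzero quotient of $Z_l$. Since $E^2Z_l=0$, the
dot $x$ acts as zero on $E(\Top Z_l)$, and \eqref{EZ} shows that $\Top Z_l=v^{1-l}K_1$.

Apply $E^{(m-2)}$ to the surjection $EK_m\to v^{1-m}K_{m-1}$. We obtain a surjection from
$[m-1]Z_m$, a direct sum of shifts of $Z_m$, onto $v^{1-m}Z_{m-1}$. The target has a simple top,
so one summand already maps onto it. Comparing the tops, we get a surjection
$$
\pi:Z_m\longrightarrow v^{-1}Z_{m-1}.
$$
The element $x_1+\dots+x_{m-1}$ kills $Y$, so $EY\subseteq v^{m-1}K$ by \eqref{EZ}. The composition
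factors of $E(v^{-1}Z_{m-1})$ have degree at most $m-3$. Therefore $E\pi(Y)=0$, and so $\pi(Y)=0$.

It remains to compute the class of $\Ker\pi$. Put $\Delta=L(i)\circ K$. The class of
$E^{(l-1)}(L(i^l)\circ K)$ is $[l][\Delta]$. By Lemma \ref{pos}, the composition factors of
$L(i^l)\circ K$ other than $K_l$ have positive degree. They are killed by $E^l$, so $E^{(l-1)}$
sends each of them to zero or to a simple module of the same degree. Thus $[Z_l]$ and
$[l][\Delta]$ agree in degrees $\le0$. Consequently, in negative degrees $[\Ker\pi]$ agrees with
$$
([m]-v^{-1}[m-1])[\Delta]=v^{m-1}[\Delta].
$$
By Lemma \ref{pos} again, this class has no terms of negative degree.
\end{proof}

\subsection{A key result}

\begin{prop}\label{key}
If $L$ and $L'$ are simple and $v^dL'$ is a quotient of $L\circ N$, then $d=-\epsilon_N(L)$.
\end{prop}
\begin{proof}
We use induction on the rank of $L'$, for all $N$ at once. The case $L=\one$ is clear. Otherwise,
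choose $i$ such that $L=K_m$ with $m>0$, and let $\gamma$ be the content of $K$. Write
$L'=K'_{m'}$. We consider the two cases of Lemma \ref{step}.

In case (b), the induction hypothesis gives
$-d=\epsilon_{N'}(K)+m+(\alpha_i,\gamma)$. The surjection $L(i^m)\circ K\circ N\to v^dL'$ gives a
nonzero map
$$
K\circ N\longrightarrow v^d\,\D^*_{L(i^m)}(K'_{m+1}).
$$
A simple quotient of its image has degree at least $d$ by Lemma \ref{lef}, and has degree
$-\epsilon_N(K)$ by the induction hypothesis. Hence $-d\ge\epsilon_N(K)$, and \eqref{rec} gives
$-d=\epsilon_N(L)$.

In case (a), the induction hypothesis gives $-d=\epsilon_N(K)$. If $N'=0$, we are done by
\eqref{rec}. Suppose that $N'\ne0$. Then $N$ is a quotient of $L(i)\circ N'$, so we have a nonzero
map
$$
L\circ L(i)\longrightarrow v^d\,\D_{N'}(L').
$$
Let $v^tM$ be a simple submodule of its image. Then $v^{d-t}L'$ is a quotient of $M\circ N'$.
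As $EN'=0$, Lemma \ref{step} shows that $M=J_m$ and that $v^{d-t}K'$ is a quotient of $J\circ N'$.
By the induction hypothesis and Lemma \ref{add},
$$
t-d=\epsilon_{N'}(J)=\epsilon_{N'}(K')-\langle\beta'\rangle.
$$
Now $v^tJ_m$ is a composition factor of $K_m\circ L(i)$ which differs from the socle
\eqref{socle}. So $t\le-m-(\alpha_i,\gamma)-1$ by Lemma \ref{pos}. Using \eqref{norm}, we obtain
$$
\epsilon_{N'}(K')+m+(\alpha_i,\gamma+\beta)\le-d+\langle\beta\rangle.
$$
We also have $\epsilon_N(K')=-d+\langle\beta\rangle$, by Lemma \ref{add} for $K$ and $K'$. Since $K'$
has content $\gamma+\beta$, formula \eqref{rec} gives $\epsilon_N(L')=-d+\langle\beta\rangle$.
Lemma \ref{add} for $L$ and $L'$ now shows that $\epsilon_N(L)=-d$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Suppose that a shift of $D(b)$ is a quotient of $D(a)\circ N$. By Corollary \ref{paths}, it occurs
once in the top, and $b=a+\chi_P$ for an $N$-path $P$. By Propositions \ref{degree} and \ref{key},
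$P$ is maximal for $a$. By Lemma \ref{add} and \eqref{self}, it is maximal for $b$. In view of
Frobenius reciprocity, both parts of the theorem will follow from the converse below.

\begin{prop}
Let $a$ and $b=a+\chi_P$ be finitely supported sequences of integers, where $P$ is an $N$-path
which is maximal for both. If one of $a$ and $b$ is a string datum, then so is the other, and a
shift of $D(b)$ is a quotient of $D(a)\circ N$.
\end{prop}
\begin{proof}
We use induction on the largest element of $P$, for all $\bi$ and $N$ at once. The case
$P=\emptyset$ is trivial. Let $i=i_1$. Put $\bar N=N'$ if $1\in P$, and $\bar N=N$ otherwise.
Then $P\setminus\{1\}$ is an $\bar N$-path for $(i_2,i_3,\dots)$, and it is maximal for
$(a_2,a_3,\dots)$ and for $(b_2,b_3,\dots)$. By induction, these sequences are the string data of
simple modules $K$ and $K'$, and a shift of $K'$ is a quotient of $K\circ\bar N$. Let $\gamma$ be the
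content of $K$.

\emph{Step 1: $a$ and $b$ are both string data.} We must show that $EK=0$, $EK'=0$ and $a_1\ge0$.

Suppose that $b$ is a string datum, so that $EK'=0$ and $b_1\ge0$. Then $EK=0$, since
$K\boxtimes\bar N$ embeds in the restriction of $K'$ up to a shift. If $a_1<0$, then $1\in P$, and
\eqref{rec} with $m=0$ gives
$$
\sigma_P(a)=\epsilon_{N'}(K)+a_1+(\alpha_i,\gamma)<\epsilon_N(K).
$$
By \eqref{two}, this contradicts the maximality of $P$ for $a$.

Suppose that $a$ is a string datum, so that $EK=0$ and $a_1\ge0$. If $1\in P$, then $E$ kills
$K\circ N'$ and hence $K'$. Let $1\notin P$, and assume that $EK'\ne0$. By Lemma \ref{step} with
$m=0$, we have $K'=J_1$, where a shift of $J$ is a quotient of $K\circ N'$. Comparing the two degrees
by Proposition \ref{key}, we get
$$
\epsilon_N(K)=\epsilon_{N'}(K)+(\alpha_i,\gamma).
$$
By \eqref{rec} for $N'$ and Lemma \ref{add}, we also have
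$\epsilon_{N'}(K')=\epsilon_{N'}(J)=\epsilon_{N'}(K)+\langle\beta'\rangle$. Hence \eqref{two} and
\eqref{norm} give
$$
\max_{1\in Q}\sigma_Q(b)=\epsilon_{N'}(K')+a_1+(\alpha_i,\gamma+\beta)
=\epsilon_N(K)+\langle\beta\rangle+a_1+1.
$$
This exceeds $\sigma_P(b)=\epsilon_N(K)+\langle\beta\rangle$, contrary to the maximality of $P$
for $b$.

\emph{Step 2: the surjection.} Put $m=a_1$, $L=D(a)=K_m$, $L'=D(b)$ and
$d=-\sigma_P(a)=-\epsilon_N(L)$.

If $1\in P$, then $E^{(m+1)}(L\circ N)\simeq v^{-\sigma_1(a)}K\circ N'$ by \eqref{shuffle}. This
module has the quotient $v^dK'$, by Corollary \ref{paths}. Since $E^{m+2}$ kills $L\circ N$, it
follows that $v^dK'_{m+1}=v^dL'$ is a composition factor of $L\circ N$. Its degree is the least one
by Proposition \ref{degree}, so it is a quotient by Lemma \ref{pos}.

If $1\notin P$, we have surjections
$$
L(i^m)\circ K\circ N\longrightarrow v^dL(i^m)\circ K'\longrightarrow v^dL'.
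$$
So there is a composition factor $v^tM$ of $L(i^m)\circ K$ such that $v^dL'$ is a quotient of
$v^tM\circ N$. Proposition \ref{key}, Lemma \ref{add}, the maximality of $P$ for $b$ and
\eqref{self} give, in this order,
$$
t-d=\epsilon_N(M)=\epsilon_N(L')-\langle\beta\rangle=\sigma_P(b)-\langle\beta\rangle=-d.
$$
Thus $t=0$, and $M=L$ by Lemma \ref{pos}.
\end{proof}

\section{Examples and counterexamples}

Throughout this section, $\bi=(0,1,\dots,e-1,0,1,\dots)$.

\subsection{Two examples}

\begin{exmp}\label{pieri}
Divide the positions into consecutive blocks of length $e$. For a finitely supported sequence
$\lambda$, let $a^\lambda$ take the value $\lambda_j$ on the $j^{th}$ block. On that block,
$\sigma_p(a^\lambda)$ is $-\lambda_j$ at the first position, $\lambda_j$ at the last position, and $0$
elsewhere.

Let $N$ be the one dimensional module with word $(0,1,\dots,me-1)$. An $N$-path $P$ goes round the
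quiver $m$ times. If the $r^{th}$ round starts in block $j_r$ and ends in block $j'_r$, then
$$
\sigma_P(a^\lambda)=\sum_r(\lambda_{j'_r}-\lambda_{j_r}).
$$
Let $\lambda$ be a partition and $P$ a maximal path for $a^\lambda$. Then $\sigma_P$ vanishes at
$a^\lambda$ and at $a^\lambda+\chi_P$. If $j_r<j'_r$ for some $r$, then the $j_r^{th}$ block $B$
satisfies $\sigma_B(\chi_P)=1$. Adding $m-1$ distant blocks to $B$, we see that $P$ is not maximal for
$a^\lambda+\chi_P$. If $P$ is a union of blocks, then $a^\lambda+\chi_P=a^\mu$ for some $\mu$, and $P$
is maximal for $a^\mu$ exactly when $\mu$ is a partition.

Starting from the empty partition, Theorem \ref{main} shows that $a^\lambda$ is a string datum for
every partition $\lambda$, and that
$$
\Top(D(a^\lambda)\circ N)\simeq\bigoplus_\mu D(a^\mu),
$$
where $\mu/\lambda$ runs through the vertical strips of size $m$. This is the Pieri rule, as one
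expects from \cite{KM}. In particular, the number of summands is unbounded for $m=1$, and
$\Top(N\circ N)$ has $m+1$ summands.
\end{exmp}

For $e=2$, the string data are the finitely supported sequences of nonnegative integers with
$pa_p\ge(p-1)a_{p+1}$ for all $p$ \cite{NZ}. We omit final zeros.

\begin{exmp}
Let $e=2$, let $N$ have the word $(0,1)$, and let $a=(4,3,1)$. The numbers $\sigma_p(a)$ are
$0,1,1,0,0,\dots$. The maximal paths for $a$ are $\{1,2\}$ and $\{3,q\}$ with $q\ge4$ even. Only
$\{1,2\}$ and $\{3,4\}$ remain maximal after they are added to $a$. Hence
$$
\Top(D(4,3,1)\circ N)\simeq D(5,4,1)\oplus D(4,3,2,1).
$$
In the notation of \cite{AJL}, we have $N=D_{\{[0;2)\}}$, and $D(4,3,1)$ has the multisegment
$\{[0;3),[0;2),[0;2),[0;1)\}$. The first summand is obtained by adding the segment $[0;2)$. The second
is obtained by replacing one segment $[0;2)$ with $[0;4)$.
\end{exmp}

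\subsection{Modules which are not calibrated}
One might hope that the top of $L\circ N$ consists of the composition factors of least degree for all
simple $L$ and $N$. This would describe the socle of every parabolic restriction in terms of leading
coefficients of products in the dual canonical basis. It is false.

\begin{prop}
Let $e=2$, $L=D(5,4,2)$ and $N=D(1,2,1)$. Then $N$ is two dimensional, and $\Top(L\circ N)$ has a
summand of degree $-2$ and a summand of degree at most $-3$.
\end{prop}
\begin{proof}
Put $X=D(0,2,1)$, so that $E_0N=X$. In $L(1^2)\circ L(0)$, the word spaces other than that of $110$
lie in positive degrees. So the self-dual quotient $X$ has the single word $110$, and dimension $2$.
The same argument for $L(0)\circ X$ shows that $N$ has the single word $0110$, and dimension $2$.

Let $L'=D(5,4,3,2,1)$. The case $k=1$ of the rule gives $L'=\tilde f_0\tilde f_1^2\tilde f_0L$,
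$\tilde e_1L'=0$ and $\tilde e_0^2L'=0$. Thus a shift of $L'$ is a quotient of $L\circ M$ for some simple
$M$ of content $2\alpha_0+2\alpha_1$, and every word of $L'$ ends in $10$. So the words of $M$ are among
$0110$ and $1010$. If $1010$ were the only one, then $M=D(0,1,1,1,1)$ would be one dimensional. This is
excluded by Corollary \ref{paths}, because the string data of $L'$ and $L$ differ by $(0,0,1,2,1)$.
Hence $M$ has the word $0110$ and the string datum $(1,2,1)$, that is, $M=N$.

Let $v^dL'$ be a quotient of $L\circ N$. Applying Lemma \ref{step} for $i=0,1,0$, we obtain nonzero maps
$$
D(0,4,2)\circ N\to v^dD(0,4,3,2,1),\quad L(0^2)\circ N\to v^dD(3,2,1),\quad X\to v^{d+2}X.
$$
So $d=-2$. On the other hand, \eqref{shuffle} gives
$$
E_1^{(6)}E_0^{(6)}(L\circ N)\simeq v^{-1}E_1^{(6)}(D(0,4,2)\circ X)\simeq v^{-3}L(0^3).
$$
The exact functor $E_1^{(6)}E_0^{(6)}$ preserves self-duality, so $L\circ N$ has a composition factor of
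degree $-3$. We conclude by Lemma \ref{pos}.
\end{proof}

\subsection{Positive characteristic}
The proof of Corollary \ref{paths} works over any algebraically closed field containing $\zeta$. So, in
every characteristic, the top and the socle in Theorem \ref{main} are multiplicity free and their
summands come from paths. The description of the paths which occur depends on Lemma \ref{pos}, and it
can fail.

Take $e=3$ in characteristic $2$, and let $N$ be the one dimensional module with word $(0,1,2)$. By
\cite{KM}, the endomorphism algebra of $N\circ N$ is the group algebra of the symmetric group on two
letters, which is local with a one dimensional radical. The module $N\circ N$ is self-dual and is not
simple. Hence each summand of its top gives an element of this radical with simple image, and different
summands give linearly independent elements. So the top is simple, whereas the rule gives two summands by
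Example \ref{pieri}.

\end{document}
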